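# Affine estimators are asymptotically minimax in every good observation scheme, with the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juditsky and Nemirovski showed that affine estimators of a linear form are minimax at confidence level $1-\varepsilon$, in any good observation scheme, up to a factor that tends to 2 as $\varepsilon\to0$. Under the same assumptions we prove an explicit factor that is smaller for every $\varepsilon<1/2$ and tends to 1. We show that the best possible factor exceeds 1 by an amount of exact order $1/\sqrt{\ln(1/\varepsilon)}$. For products of Gaussian, Poisson and discrete schemes the convergence is faster, and we determine its rate up to a factor $\ln\ln(1/\varepsilon)$.

## 1. Setting and results

We use the setting of [1]. A *good pair* consists of positive probability densities $p_\mu$, indexed by a relatively open convex set $\mathcal M$ in a Euclidean space, and a finite-dimensional linear space $\mathcal F$ of Borel functions, such that:

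* $\mathcal F$ contains the constants and all functions $\ln(p_\mu/p_{\mu'})$;
* for each $\phi\in\mathcal F$, the function $\mu\mapsto\ln\int e^\phi p_\mu$ is finite and concave on $\mathcal M$.

Let $X$ be a nonempty convex compact set, $A:X\to\mathcal M$ an affine map, and $g$ a linear form. We observe $\omega\sim P_x$, with density $p_x:=p_{A(x)}$, for an unknown $x\in X$. The risk of an estimator is
$$\operatorname{Risk}(\hat g;\varepsilon)=\inf\Big\{\rho:\ \sup_{x\in X}P_x\big(|\hat g-g(x)|>\rho\big)<\varepsilon\Big\}.$$
Its infimum over all Borel estimators is $\operatorname{Risk}_*(\varepsilon)$. Its infimum over *affine* estimators, meaning $\hat g\in\mathcal F$, is $\operatorname{RiskA}(\varepsilon)$. Products of good pairs are good, so repeated observations are included.

Let $\Theta(\varepsilon)$ be the least constant such that $\operatorname{RiskA}(\varepsilon)\le\Theta(\varepsilon)\operatorname{Risk}_*(\varepsilon)$ in all such problems. Define $\Theta_{\rm cl}(\varepsilon)$ in the same way for the *classical* schemes. These are the finite products of Gaussian (fixed covariance), Poisson and discrete schemes [1, Examples 1–4].

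### Previous results

Theorem 3.1 of [1] states that $\Theta(\varepsilon)\le 2\ln(2/\varepsilon)/\ln(1/(4\varepsilon))$ for $\varepsilon<1/4$. The best general bound I know is the later refinement of Juditsky and Nemirovski [2, Section 3, with one convex set]:
$$\Theta(\varepsilon)\le\theta_0(\varepsilon):=\frac{2\ln(2/\varepsilon)}{\ln\big(1/(4\varepsilon(1-\varepsilon))\big)},\qquad 0<\varepsilon<\tfrac12 .$$
Both bounds exceed 2 for every $\varepsilon$.

Factors tending to 1 were known for Gaussian observations (Donoho [4]; see also [1, Section 4.2]) and for certain sub-Gaussian families [3]. Polyanskiy and Wu [5] treat quadratic risk and more general families, up to universal constants. Van Parys and Zwart [6] obtain exact large-sample exponents in a different problem, location estimation over symmetric moment classes.

### New results

**Theorem 1.** For $0<\varepsilon<1/2$,
$$\Theta(\varepsilon)\le\theta_1(\varepsilon):=\frac{4\ln(2/\varepsilon)}{\Big(\sqrt{1+4\ln\frac1{2\varepsilon}}-1\Big)^2}.$$
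We have $\theta_1<\theta_0$ on all of $(0,1/2)$, and
$$\theta_1(\varepsilon)=1+\frac1{\sqrt{\ln(1/\varepsilon)}}+O\Big(\frac1{\ln(1/\varepsilon)}\Big)\qquad(\varepsilon\to0).$$
Moreover, $\Theta(\varepsilon)\le29$ for all $\varepsilon\le1/2$, and $\Theta(\varepsilon)<\infty$ for all $\varepsilon<1$.

**Theorem 2 (the rate is sharp).** There is an absolute constant $c_*>0$ such that, for all sufficiently small $\varepsilon$,
$$\Theta(\varepsilon)\ge1+\frac{c_*}{\sqrt{\ln(1/\varepsilon)}}.$$

**Theorem 3 (classical schemes).**

(a) For $0<\varepsilon<1/2$, we have $\Theta_{\rm cl}(\varepsilon)\le\sqrt{\theta_0(\varepsilon)}$.

(b) For an absolute constant $C_*$ and all sufficiently small $\varepsilon$,
$$1+\frac1{8\ln(1/\varepsilon)}\le\Theta_{\rm cl}(\varepsilon)\le1+C_*\frac{\ln\ln(1/\varepsilon)}{\ln(1/\varepsilon)}.$$

Rounded values of the explicit factors are as follows.

| $\varepsilon$ | 0.25 | 0.1 | 0.05 | 0.01 | $10^{-3}$ | $10^{-6}$ |
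|---|---|---|---|---|---|---|
| $\theta_0$ (previous) | 14.46 | 5.86 | 4.44 | 3.28 | 2.75 | 2.33 |
| $\theta_1$ (all good pairs) | 9.37 | 4.02 | 3.06 | 2.23 | 1.82 | 1.46 |
| $\sqrt{\theta_0}$ (classical) | 3.80 | 2.42 | 2.11 | 1.81 | 1.66 | 1.53 |

The upper bounds are uniform in $X$, $A$, $g$, the dimension and the sample size. They are achieved, to any prescribed accuracy, by the estimator computed from the convex program of [3]. The main new ingredients are an overlap inequality (Lemma 3) and the construction in Section 5.

I do not determine the best constant in Theorem 2, nor whether the factor $\ln\ln(1/\varepsilon)$ in Theorem 3 is needed.

## 2. The estimator and the Chernoff modulus

Write
$$K_x(\phi)=\ln E_xe^\phi,\qquad \psi_{xy}(s)=\ln\int p_x^{1-s}p_y^s,\qquad C(x,y)=-\inf_{0<s<1}\psi_{xy}(s).$$
Thus $C$ is the Chernoff information. For $r>0$ define
$$R(r)=\tfrac12\sup\{g(y)-g(x):\ x,y\in X,\ C(x,y)\le r\}.$$
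For $\phi\in\mathcal F$ and $\alpha,\beta>0$ put
$$U=\max_{x\in X}\,[\alpha K_x(\phi/\alpha)-g(x)]+\alpha r,\qquad V=\max_{y\in X}\,[\beta K_y(-\phi/\beta)+g(y)]+\beta r.$$
Minimizing $(U+V)/2$ is the convex program of [3, Section 3]. The program of [1] is its restriction to $\alpha=\beta$. The next lemma follows the duality argument of [1].

**Lemma 1.** We have $\inf_{\phi,\alpha,\beta}(U+V)/2=R(r)$. For $r=\ln(2/\varepsilon)$, the affine estimator $\hat g=\phi+(V-U)/2$ has risk at most $(U+V)/2$. Consequently
$$\operatorname{RiskA}(\varepsilon)\le R(\ln(2/\varepsilon)),\qquad\text{and}\qquad R(c)\ge\frac cr R(r)\quad(0<c\le r).\tag{1}$$

*Proof.* The function
$$g(y)-g(x)+\alpha K_x(\phi/\alpha)+\beta K_y(-\phi/\beta)+(\alpha+\beta)r$$
is continuous and convex in $(\phi,\alpha,\beta)$. It is continuous and concave in $(x,y)$ on the compact convex set $X^2$. By Sion's minimax theorem we may exchange the infimum and the maximum.

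Put $s=\beta/(\alpha+\beta)$. Hölder's inequality gives
$$\alpha K_x(\phi/\alpha)+\beta K_y(-\phi/\beta)\ge(\alpha+\beta)\psi_{xy}(s),$$
with equality at $\phi=\frac{\alpha\beta}{\alpha+\beta}\ln(p_y/p_x)\in\mathcal F$. For fixed $x,y$, the infimum over $(\phi,\alpha,\beta)$ is therefore $g(y)-g(x)$ if $C(x,y)\le r$, and $-\infty$ otherwise. This proves the identity.

The identity shows that $R$ is an infimum of affine functions of $r$, so $R$ is concave. Since $R\ge0$, the second inequality in (1) follows.

Finally, for $a>0$ and every $x\in X$, Markov's inequality gives
$$P_x(\phi-g(x)>U+a)\le e^{-r-a/\alpha},\qquad P_x(g(x)-\phi>V+a)\le e^{-r-a/\beta}.$$
The sum of these bounds is less than $2e^{-r}=\varepsilon$. Let $a\downarrow0$. ∎

We also use Le Cam's two-point argument. If $\operatorname{Risk}_*(\varepsilon)<|g(y)-g(x)|/2$, thresholding a nearly optimal estimator at the midpoint gives a test between $P_x$ and $P_y$ with both errors below $\varepsilon$. In particular,
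$$\int\min(p_x,p_y)\ge2\varepsilon\quad\Longrightarrow\quad\operatorname{Risk}_*(\varepsilon)\ge\tfrac12|g(y)-g(x)|.\tag{2}$$

## 3. An overlap inequality

Lower bounds on testing error in terms of Chernoff information lose a term that depends on the variance of the log-likelihood ratio under a tilted law. This goes back to Shannon, Gallager and Berlekamp [7]. We show that in a good pair, moving the two hypotheses slightly towards each other makes this loss independent of the model.

Fix $x_0,x_1\in X$. Let $x_t=(1-t)x_0+tx_1$, and write $p_t,P_t,E_t,K_t$ for the objects at $x_t$. Put $\ell_t=\ln p_t$. Dots denote derivatives in $t$.

**Lemma 2.** The densities have versions that are smooth in $t$. There is a law $Q$ with density $q$ and $\ln(q/p_0)\in\mathcal F$ such that $k(t):=\mathrm{KL}(Q\|P_t)$ is smooth on $[0,1]$ and
$$k(0)=k(1)=C(x_0,x_1),\qquad \operatorname{Var}_Q(\dot\ell_t)\le k''(t).\tag{3}$$
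In particular, $k$ is convex and $k(t)\le C(x_0,x_1)$ on $[0,1]$.

*Proof.* If all functions in $\mathcal F$ are a.e. constant, the laws coincide and there is nothing to prove. Otherwise let $T=(T_1,\dots,T_d)$ be a basis of $\mathcal F$ modulo a.e. constant functions, and let $\Lambda(\eta)=\ln E_0e^{\eta\cdot T}$.

The function $\Lambda$ is finite and smooth on $\mathbb R^d$, with positive definite Hessian. Hence $\nabla\Lambda$ is a diffeomorphism onto an open set. Since $\ln(p_t/p_0)\in\mathcal F$, there is $\eta(t)$ with
$$p_t=p_0\,e^{\eta(t)\cdot T-\Lambda(\eta(t))}\ \text{ a.e.},\qquad\nabla\Lambda(\eta(t))=E_tT.$$
For $\phi\in\mathcal F$, the function $E_t\phi=\lim_{a\downarrow0}K_t(a\phi)/a$ is concave in $t$. The same holds for $-\phi$, so it is affine. Thus $\eta(t)=(\nabla\Lambda)^{-1}(E_tT)$ is smooth. (Related consequences of goodness are discussed in [5, Section 4.1].)

Let $L=\ell_1-\ell_0$ and $\psi=\psi_{x_0x_1}$. This function is smooth and convex and vanishes at 0 and 1, so it has a minimizer $s\in(0,1)$. Set $q=p_0^{1-s}p_1^se^{-\psi(s)}$. Then $E_QL=\psi'(s)=0$, which gives $k(0)=k(1)=-\psi(s)$.

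Now fix $t$. Since $\ln(q/p_t)\in\mathcal F$, the function
$$u\mapsto K_u(\ln(q/p_t))=\ln E_Qe^{\ell_u-\ell_t}$$
is concave. We may differentiate under the expectation, because $T$ has all exponential moments under $Q$. The second derivative at $u=t$ is $E_Q\ddot\ell_t+\operatorname{Var}_Q(\dot\ell_t)$, which is therefore nonpositive. Since $k''(t)=-E_Q\ddot\ell_t$, this proves (3). ∎

**Lemma 3.** Let $0<\kappa<1$, $u=(1-\kappa)/2$ and $v=(1+\kappa)/2$. Then
$$\int\min(p_u,p_v)\ \ge\ \exp\Big(-C(x_0,x_1)-\frac{\kappa}{4(1-\kappa)}\Big).$$

*Proof.* Take $Q$ from Lemma 2. Put $Y_t=\ln(q/p_t)$, $\mathcal E=\{Y_u\ge Y_v\}$ and $\pi=Q(\mathcal E)$. By Jensen's inequality,
$$-\ln\int\min(p_u,p_v)\le E_Q\max(Y_u,Y_v)=\pi k(u)+(1-\pi)k(v)+\operatorname{Cov}_Q(1_{\mathcal E},Y_u-Y_v).\tag{4}$$
Since $Y_u-Y_v=\int_u^v\dot\ell_t\,dt$, Cauchy–Schwarz and (3) give
$$\operatorname{Cov}_Q(1_{\mathcal E},Y_u-Y_v)\le\int_u^v\sqrt{\pi(1-\pi)k''(t)}\,dt.\tag{5}$$

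The same curvature lowers $k$ inside the segment. For $a\in[0,1]$,
$$k(a)=C(x_0,x_1)-\int_0^1\min(a,t)\,\big(1-\max(a,t)\big)\,k''(t)\,dt.$$
For $t\in[u,v]$, the kernel equals $u(1-t)$ when $a=u$, and $ut$ when $a=v$. Put $w(t)=\pi(1-t)+(1-\pi)t$, which is positive on $[u,v]$. As $k''\ge0$,
$$\pi k(u)+(1-\pi)k(v)\le C(x_0,x_1)-u\int_u^vw(t)k''(t)\,dt.\tag{6}$$

The number $w(t)$ lies between $\pi$ and $1-\pi$, so $\pi(1-\pi)\le w(1-w)$. Completing the square in $\sqrt{k''}$ gives
$$\sqrt{\pi(1-\pi)k''}-uwk''\le\frac{\pi(1-\pi)}{4uw}\le\frac{1-w}{4u}.$$
Finally, $\int_u^v(1-w)\,dt=\kappa/2$, because $w$ is affine and $w(1/2)=1/2$. By (5) and (6), the right side of (4) is at most $C(x_0,x_1)+\kappa/(8u)$. This is the claim. ∎

## 4. Proof of Theorem 1

Throughout, $r=\ln(2/\varepsilon)$.

**The main bound.** Let $\varepsilon<1/2$, and set
$$r_0=\ln\frac1{2\varepsilon},\qquad\nu=\sqrt{1+4r_0},\qquad\kappa=1-\frac1\nu,\qquad c=\frac{\nu(\nu-1)}4.$$
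Then $0<c<r$ and $c+\kappa/(4(1-\kappa))=r_0$.

If $C(x_0,x_1)\le c$, Lemma 3 gives $\int\min(p_u,p_v)\ge2\varepsilon$. By (2), $\operatorname{Risk}_*(\varepsilon)\ge\kappa\,(g(x_1)-g(x_0))/2$. Take the supremum over such pairs and use (1):
$$\operatorname{Risk}_*(\varepsilon)\ge\kappa R(c)\ge\frac{\kappa c}{r}R(r)=\frac{(\nu-1)^2}{4r}R(r)\ge\frac{\operatorname{RiskA}(\varepsilon)}{\theta_1(\varepsilon)}.$$
The expansion of $\theta_1$ follows from $r=r_0+\ln4$ and $(\nu-1)^2/4=r_0-\sqrt{r_0}+O(1)$.

**Comparison with $\theta_0$.** The inequality $\theta_1<\theta_0$ is equivalent to
$$\tfrac14(\nu-1)^2>\tfrac12\big(r_0-\ln(2-e^{-r_0})\big).$$
Both sides vanish at $r_0=0$. Their derivatives in $r_0$ are $1-1/\nu$ and $1-1/(1+y)$, where $y=1-e^{-r_0}\le\min(1,r_0)$. The first derivative is larger, since $(1+y)^2\le1+3r_0<\nu^2$.

**Larger $\varepsilon$.** We use a Fano-type argument. Let $\varepsilon<1$, and choose an integer $m$ with $1-1/m>\varepsilon$. Let $d$ be the Kullback–Leibler divergence of Bernoulli$(1-1/m)$ from Bernoulli$(\varepsilon)$. Then $0<d\le\ln(1/\varepsilon)<r$.

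Take a pair with $C(x_0,x_1)<d$ and $\Delta=g(x_1)-g(x_0)>0$. Suppose that some estimator has error probability below $\varepsilon$ on $X$ at a radius $\rho<\Delta/(2(m-1))$. The $m$ events
$$\{|\hat g-g(x_t)|\le\rho\},\qquad t=0,\tfrac1{m-1},\dots,1,$$
are disjoint. One of them therefore has $Q$-probability at most $1/m$, while its $P_t$-probability exceeds $1-\varepsilon$. Data processing gives $k(t)\ge d$, contradicting Lemma 2.

Hence $\operatorname{Risk}_*(\varepsilon)\ge R(c)/(m-1)$ for all $0<c<d$. By (1),
$$\Theta(\varepsilon)\le(m-1)r/d<\infty.$$
For $\varepsilon\le1/2$ take $m=5$. At $r_0=0$ we have $d>0.192$, and the derivative of $d$ in $r_0$ is $0.8-0.2\,\varepsilon/(1-\varepsilon)\ge0.6$. Thus
$$\Theta(\varepsilon)\le\frac{4(\ln4+r_0)}{0.192+0.6\,r_0}\le29.\qquad∎$$

## 5. Proof of Theorem 2

We start from two binomial counts and delete a thin set of outcomes, on which two particular hypotheses are hardest to distinguish. We show that the resulting family is still good. We then build a problem in which a nonlinear estimator gains more from the deletion than any affine estimator can.

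A small absolute constant $\gamma\in(0,1)$ is fixed in Step 2. All statements are for $n$ large enough, depending on $\gamma$. "Exponentially small" means $O(e^{-cn})$ for some $c>0$.

### Step 1. The family

For $u\in(0,1)^2$, let $W_u=\mathrm{Bin}(n,u_1)\otimes\mathrm{Bin}(n,u_2)$ be the law of $N=(N_1,N_2)$. Put $D=N_1-N_2$, $h=\lceil\gamma\sqrt n\rceil$, and
$$H=\{N:\ |D|<h,\ |N_1+N_2-n/2|\le n/20\},\qquad\Omega_n=\{0,\dots,n\}^2\setminus H.$$
For an absolute constant $C_0$,
$$\sup_uW_u(H)\le C_0\gamma.\tag{7}$$
Indeed, if $|u_1+u_2-1/2|>1/10$, Hoeffding's inequality gives $W_u(H)\le e^{-n/400}$. Otherwise the larger $u_i$ lies in $[0.2,0.6]$, so all atoms of $N_i$ are $O(n^{-1/2})$. Given the other count, at most $2h$ values of $N_i$ lead to $H$. This proves (7). We require $C_0\gamma\le1/2$.

Use the natural parameters $\eta_i=\operatorname{logit}u_i=\ln(u_i/(1-u_i))$, and define
$$\Lambda_n(\eta)=\frac1n\ln\sum_{N\in\Omega_n}\binom n{N_1}\binom n{N_2}e^{\eta\cdot N}=\sum_{i=1}^2\ln(1+e^{\eta_i})+\frac1n\ln\big(1-W_u(H)\big).$$
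Let $a_n(u)=\nabla\Lambda_n(\eta)$ and $\Sigma_n(u)=\nabla^2\Lambda_n(\eta)$. These are $1/n$ times the mean and covariance of $N$ under $W_u(\cdot\mid\Omega_n)$. Without the deletion they would be $u$ and $\Sigma(u)=\operatorname{diag}(u_i(1-u_i))$.

By (7), conditioning on $\Omega_n$ increases the expectation of a nonnegative function by a factor of at most $1+2C_0\gamma\le 2$. Applying this to second moments about $nu$ gives, for all $u$,
$$\Sigma_n(u)\preceq(1+2C_0\gamma)\Sigma(u),\qquad|a_n(u)-u|\le n^{-1/2}.\tag{8}$$

Now set
$$\mu(t)=\Big(\frac3{10}+\frac t5,\ \frac3{10}-\frac t5\Big),\qquad|t|\le\frac54,$$
and let $S_t$ be the closed disc of radius $1/50$ about $\mu(t)$. On these discs $u_1+u_2\ge0.57$, so $W_u(H)\le e^{-n/2500}$. Also, the $j$th derivatives of $W_u(N)$ in $u$ are $O(n^j)W_u(N)$ there. Hence $a_n(u)-u$ and $\Sigma_n(u)-\Sigma(u)$, with their derivatives of any fixed order, are exponentially small, uniformly on $\bigcup_tS_t$.

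It follows that $u\mapsto\mu(t)+u-a_n(u)$ is a contraction of $S_t$. Its fixed point $u_n(t)$ satisfies
$$a_n(u_n(t))=\mu(t).\tag{9}$$
By the implicit function theorem, $u_n$ is smooth, and $u_n-\mu$ and its first two derivatives are exponentially small, uniformly in $t$.

Define $p_t=W_{u_n(t)}(\cdot\mid\Omega_n)$ for $|t|<5/4$. Since $\ln W_u(N)$ is $O(n)$-Lipschitz in $u$ on $S_t$,
$$p_t(N)=(1+o(1))\,W_{\mu(t)}(N)\quad\text{uniformly in }t\text{ and }N\in\Omega_n.\tag{10}$$

### Step 2. The family is good

Let $\mathcal F$ be the affine functions of $N$. Only concavity needs proof. Write $\eta(t)=\operatorname{logit}u_n(t)$. For $\phi=f\cdot N$,
$$K_t(\phi)=n\big[\Lambda_n(\eta(t)+f)-\Lambda_n(\eta(t))\big].$$
Its second derivative in $t$ is $nJ_n(t,u)$, where $\operatorname{logit}u=\eta(t)+f$ and
$$J_n(t,u)=\dot\eta^{T}\big[\Sigma_n(u)-\Sigma_n(u_n(t))\big]\dot\eta+\ddot\eta^{T}\big[a_n(u)-\mu(t)\big].$$
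We show that $J_n(t,u)\le0$ for all $t$ and all $u\in(0,1)^2$.

Without the deletion we would have $\dot\eta_i=\pm1/(5\mu_i(1-\mu_i))$ and $\ddot\eta_i=-(1-2\mu_i)\dot\eta_i^2$. The corresponding expression is
$$J(t,u)=-\sum_{i=1}^2\frac{(u_i-\mu_i)^2}{25\mu_i^2(1-\mu_i)^2}\le-\frac{16}{25}|u-\mu(t)|^2.$$

*Case $u\notin S_t$.* By (8) and the convergence of $u_n$ to $\mu$ with two derivatives, we have $J_n\le J+C_1\gamma+o(1)$ uniformly, with $C_1$ absolute. In this case $J\le-16/62500$. Fix $\gamma$ so small that also $C_1\gamma\le8/62500$. Then $J_n<0$.

*Case $u\in S_t$.* The Hessian of $J_n(t,\cdot)$ converges uniformly to that of $J(t,\cdot)$, which is uniformly negative definite. So $J_n(t,\cdot)$ is concave on $S_t$. It vanishes at $u_n(t)$. By (9), its gradient there with respect to $\operatorname{logit}u$ is
$$\nabla^3\Lambda_n[\dot\eta,\dot\eta]+\nabla^2\Lambda_n\,\ddot\eta=\frac{d^2}{dt^2}\nabla\Lambda_n(\eta(t))=\ddot\mu(t)=0.$$
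Hence $J_n\le0$ on $S_t$, and the pair is good.

### Step 3. Two probability estimates

Put
$$e_n=4(4/5)^n3^{-h},\qquad b=\frac h{3n},\qquad\tau_0=1-n^{-3/4},\qquad\tau_1=1+3b.$$
With $\bar W=W_{(1/4,1/4)}$, direct calculation gives
$$W_{\mu(\pm1)}(N)=(4/5)^n\,3^{\pm D}\,\bar W(N).\tag{11}$$

Let $\chi=1$ if $D\ge0$, and $\chi=-1$ otherwise. The first estimate is
$$P_t(\chi t\le-1)\le e_n\qquad(|t|\le\tau_1).\tag{12}$$
The event is empty if $|t|<1$. Let $t\le-1$ and $D\ge0$. The function $s\mapsto\ln W_{\mu(s)}(N)$ is concave, and by (11) its value at $1$ is at least its value at $-1$. Thus $W_{\mu(t)}(N)\le W_{\mu(-1)}(N)$.

A point of $\Omega_n$ with $D\ge0$ has $D\ge h$ or $|N_1+N_2-n/2|>n/20$. By (10), (11) and Hoeffding's inequality under $\bar W$,
$$P_t(D\ge0)\le2(4/5)^n\big(3^{-h}+2e^{-n/400}\big)\le e_n.$$
The case $t\ge1$ is symmetric. This proves (12).

Next let $N^+=(\lfloor n/4\rfloor+h,\lfloor n/4\rfloor)$, and let $N^-$ be $N^+$ with its coordinates swapped. Both lie in $\Omega_n$. The second estimate is
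$$\frac1{e_n}\min\big\{p_{-\tau_0}(N^+),\ p_{\tau_1}(N^+),\ p_{\tau_0}(N^-),\ p_{-\tau_1}(N^-)\big\}\longrightarrow\infty.\tag{13}$$
By Stirling's formula, $\bar W(N^+)\ge4c/n$ for some constant $c>0$. Moreover, $n^{-1}\partial_t\ln W_{\mu(t)}(N^+)$ converges uniformly to
$$\frac15\Big[\frac{1/4-\mu_1}{\mu_1(1-\mu_1)}-\frac{1/4-\mu_2}{\mu_2(1-\mu_2)}\Big],$$
which is $8/15$ at $t=-1$ and $-8/15$ at $t=1$. So $\partial_t\ln W_{\mu(t)}(N^+)$ is at least $n/2$ on $[-1,-\tau_0]$ and at least $-n$ on $[1,\tau_1]$. With (11), this yields
$$W_{\mu(-\tau_0)}(N^+)\ge\frac{c\,e_n}n\exp(n^{1/4}/2),\qquad W_{\mu(\tau_1)}(N^+)\ge\frac{c\,e_n}n\,9^h\exp(-h).$$
Symmetry and (10) give (13).

### Step 4. The estimation problem

Given a small $\varepsilon$, let $n$ be the least integer with $2e_n\le\varepsilon$. Since $e_{n-1}/e_n\le15/4$,
$$2e_n\le\varepsilon\le8e_n,\qquad\ln(1/\varepsilon)\sim n\ln(5/4).$$

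The signal is $x=(t,w,y)$ and the target is $g(x)=y$. The set $X$ is the convex hull of the four points
$$(\tau_0,0,\tau_0),\quad(-\tau_0,0,-\tau_0),\quad(\tau_1,1,1+b),\quad(-\tau_1,1,-1-b).$$
We observe $N\sim p_t$ and, independently, $G\sim\mathcal N(w,n^{-2})$. This product scheme is good.

*A nonlinear estimator.* Every point of $X$ has, for some $\xi,\zeta\in[-1,1]$,
$$t=(1-w)\tau_0\xi+w\tau_1\zeta,\qquad y=(1-w)\tau_0\xi+w(1+b)\zeta=t-2bw\zeta.$$
We claim that $\chi t>-1$ implies $|y-bw\chi|\le1$. By symmetry take $\chi=1$, so that $t>-1$.

* In all cases, $y-bw\le(1-w)+w(1+b)-bw=1$.
* If $\zeta\le-1/2$, then $y-bw\ge t>-1$.
* If $\zeta>-1/2$, then $y-bw\ge-(1-w)-w(1+3b)/2\ge-1$, because $b\le1/3$.

This proves the claim. Also $P(|G-w|>n^{-1/4})\le2\exp(-n^{3/2}/2)<e_n$. By (12), the estimator $\hat g=bG\chi$ shows that
$$\operatorname{Risk}_*(\varepsilon)\le1+bn^{-1/4}.\tag{14}$$

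*Affine estimators.* Suppose that $\phi(N)+\lambda G$ has error probability below $\varepsilon$ at radius $\rho$, throughout $X$. If $(t,w,y)\in X$ and $p_t(N')\ge2\varepsilon$, then $|\phi(N')+\lambda w-y|\le\rho$. Otherwise, by symmetry of $G-w$, the error probability would be at least $p_t(N')/2\ge\varepsilon$.

By (13), this applies at the four vertices of $X$ and gives
$$\phi(N^+)\le-\tau_0+\rho,\qquad\phi(N^-)\ge\tau_0-\rho,$$
$$\phi(N^+)+\lambda\ge1+b-\rho,\qquad\phi(N^-)+\lambda\le-1-b+\rho.$$
Thus $2(1+b-\rho)\le\phi(N^+)-\phi(N^-)\le2(\rho-\tau_0)$, and
$$\operatorname{RiskA}(\varepsilon)\ge1+\tfrac12b-\tfrac12n^{-3/4}.\tag{15}$$

Since $b\sim\gamma/(3\sqrt n)$, (14) and (15) give $\Theta(\varepsilon)\ge1+(\gamma/6+o(1))/\sqrt n$. As $\ln(1/\varepsilon)\sim n\ln(5/4)$, Theorem 2 follows. ∎

## 6. Proof of Theorem 3

Again $r=\ln(2/\varepsilon)$, and we use the segment notation of Section 3.

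### Part (a)

Let $B(x,y)=-\psi_{xy}(1/2)$, so that $B\le C$. For $u=(1-\kappa)/2$ and $v=(1+\kappa)/2$ with $0\le\kappa\le1$, we claim that
$$B(x_u,x_v)\le\kappa^2B(x_0,x_1).\tag{16}$$
(A related scaling property of the Hellinger modulus appears in [5].)

The quantity $B$ is additive over the factors of the scheme, which contribute as follows.

* A Gaussian factor contributes a multiple of $\kappa^2$.
* A Poisson factor with means $m\pm\kappa d$ contributes $m-\sqrt{m^2-\kappa^2d^2}$.
* A discrete factor with probabilities $m_i\pm\kappa d_i$ contributes $-\ln\sum_i\sqrt{m_i^2-\kappa^2d_i^2}$.

Each contribution is a convex function of $\kappa^2$ that vanishes at 0. This proves (16).

Take $\kappa=\theta_0(\varepsilon)^{-1/2}$ and any pair with $C(x_0,x_1)\le r$. By (16),
$$\int\sqrt{p_up_v}\ge e^{-\kappa^2r}=2\sqrt{\varepsilon(1-\varepsilon)}.$$
A test between $P_u$ and $P_v$ with errors $\alpha,\beta<\varepsilon$ would give, by Cauchy–Schwarz,
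$$\int\sqrt{p_up_v}\le\sqrt{\alpha(1-\beta)}+\sqrt{\beta(1-\alpha)}\le\sqrt{(\alpha+\beta)(2-\alpha-\beta)}<2\sqrt{\varepsilon(1-\varepsilon)}.$$
So no such test exists. The two-point argument gives $\operatorname{Risk}_*(\varepsilon)\ge\kappa R(r)$, and (1) completes the proof.

### Part (b), upper bound

Let $r$ be large. Put $\lambda=\ln r$, $c=r-23\lambda$, $u=1/r$ and $v=1-1/r$. Take any pair with $C(x_0,x_1)\le c$, and write $\psi=\psi_{x_ux_v}$ and $L=\ln(p_v/p_u)$. By Jensen's inequality and Lemma 2,
$$-\psi(s)\le(1-s)k(u)+sk(v)\le c\qquad(0\le s\le1).$$
Let $Q_s$ have density $q_s=p_u^{1-s}p_v^se^{-\psi(s)}$, and let $s_*\in(0,1)$ minimize $\psi$. Under $Q_{s_*}$, the variable $L$ has mean 0 and variance $\sigma^2=\psi''(s_*)$. Also
$$\min(p_u,p_v)\ge e^{-c-|L|}q_{s_*}.\tag{17}$$

*Bounding $\sigma$.* Each Poisson mean and each discrete probability is positive and affine on $[0,1]$. The ratio of its values at $v$ and $u$ therefore lies in $[1/r,r]$. So under every $Q_s$, the variable $L$ is a constant plus a sum of independent terms of three kinds:

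* Gaussian terms;
* terms $aZ$, with $Z$ Poisson and $|a|\le\lambda$;
* discrete terms bounded by $\lambda$ in absolute value.

As $s$ ranges over $[0,1]$, the Gaussian variances are constant. Each Poisson mean changes by a factor of at most $r$, and each discrete probability by a factor of at most $r^2$. Hence $\psi''(s)=\operatorname{Var}_{Q_s}L\ge\sigma^2/r^2$. Taylor expansion from $s_*$ to the farther endpoint of $[0,1]$ gives $0\ge-c+\sigma^2/(8r^2)$. Thus $\sigma^2\le8r^3$.

*Bounding the mass near zero.* We use normal approximation under the tilted law, as in [8]. The Berry–Esseen theorem for independent centered summands $\xi_i$ bounds the Kolmogorov distance of their normalized sum from $\mathcal N(0,1)$ by $\sum_iE|\xi_i|^3/\sigma^3$; the constant 1 is admissible [9].

Split each Gaussian and Poisson term into $j$ i.i.d. pieces and let $j\to\infty$. The total third absolute central moment of the pieces tends to 0 for a Gaussian term, and to $|a|\operatorname{Var}(aZ)$ for a Poisson term. Centered discrete terms are bounded by $2\lambda$. So, if $\sigma>0$, the Kolmogorov distance for $L/\sigma$ is at most $2\lambda/\sigma$.

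If $\sigma\le10\lambda$, Chebyshev's inequality gives $Q_{s_*}(|L|\le20\lambda)\ge3/4$. If $\sigma>10\lambda$, we use that the standard normal density exceeds $0.24$ on $[-1,1]$:
$$Q_{s_*}(|L|\le10\lambda)\ge0.24\cdot\frac{20\lambda}\sigma-\frac{4\lambda}\sigma=\frac{0.8\,\lambda}\sigma.$$
In both cases $Q_{s_*}(|L|\le20\lambda)\ge r^{-2}$, once $r$ exceeds an absolute constant. By (17),
$$\int\min(p_u,p_v)\ge e^{-c}r^{-22}=re^{-r}\ge2\varepsilon.$$
Now (2) and (1) give the required bound:
$$\operatorname{Risk}_*(\varepsilon)\ge\Big(1-\frac2r\Big)R(c)\ge\Big(1-\frac2r\Big)\Big(1-\frac{23\ln r}r\Big)\operatorname{RiskA}(\varepsilon).$$

### Part (b), lower bound

We use the bounded normal mean problem, studied in [4, 10]. Let $\bar\Phi$ be the standard normal tail function, and define $z$ by $\bar\Phi(z)=\varepsilon$. Observe $\omega\sim\mathcal N(x,1)$ with $|x|\le2z$, and let $g(x)=x$.

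For the projection of $\omega$ onto $[-z,z]$, an error larger than $z$ is possible on only one side of $x$, and it requires at least as large an error of $\omega$ on that side. Hence $\operatorname{Risk}_*(\varepsilon)\le z$.

Suppose that $a\omega+a_0$ has error probability below $\varepsilon$ at radius $\rho=z+1/(4z)$. Its largest absolute bias is at least $2z|1-a|$. Considering one tail gives
$$\rho\ge2z|1-a|+|a|z\ge z+z|1-a|,$$
so $|1-a|\le1/(4z^2)$. Bias can only increase a two-sided normal tail probability. As $\varepsilon\to0$, the error probability is therefore at least
$$2\bar\Phi(\rho/|a|)\ge2\bar\Phi\Big(z+\frac{1/2+o(1)}z\Big)=\big(2e^{-1/2}+o(1)\big)\varepsilon>\varepsilon,$$
a contradiction. Thus $\Theta_{\rm cl}(\varepsilon)\ge1+1/(4z^2)$ for small $\varepsilon$. Since $z^2\le2\ln(1/\varepsilon)$, the proof is complete. ∎
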